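# Convergent Two-Sided Bogoliubov Inequalities of All Orders in Generalized Statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** A variational perturbation approximation of arbitrary order is constructed for Tsallis statistics with normal averages and non-commuting Hamiltonians. At each energy, the Rayleigh–Schrödinger coefficients are rearranged into the moments of a positive measure. The coefficients up to order $n$ then bound the generalized free energy from above and below. The bounds are nested and converge for every $q>0$, every temperature and every coupling strength. This is proved for bounded perturbations and for oscillators with anharmonicities up to degree six. For bounded perturbations, the convergence is geometric when $q<1$ and has the optimal worst-case rate $n^{-q/(q-1)}$ when $q>1$. At $q=1$ the bounds refine those of Bessis, Moussa and Villani. With a box as trial system, the scheme converges for general confining potentials.

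## 1 Introduction

The nonadditive statistics of Tsallis [1] replaces the Gibbs state by a power law, which has a fat tail or a cut-off depending on a parameter $q$. Few models can be solved in this setting. A variational perturbation approximation (VPA) writes $H=H_0+\lambda H_1$ with $H_0$ soluble, expands the free energy in $\lambda$, and optimizes the parameters of $H_0$.

Plastino and Tsallis [2] carried the Bogoliubov inequality over to generalized statistics. Second-order terms were added by Lenzi, Malacarne and Mendes [3] and by Mendes *et al.* [4], and third-order terms by Lu [5]. Venkatesan and Plastino [6] formulated a VPA with normal averages. They expanded the generalized free energy (GFE) to second order and examined a first-order inequality for an oscillator, using a box as trial system. Related first-order trace inequalities are proved in [7].

For normal averages the first-order inequality is
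$$F\le F^{(0)}+\lambda\,\mathrm{Tr}\,\rho_0H_1,\tag{1}$$
where $F^{(0)}$ and $\rho_0$ are the GFE and the equilibrium state of $H_0$. There are three obstacles to going further: $(i)$ higher truncations of the series are in general not bounds, $(ii)$ the series may diverge, and for $q<1$ even its first coefficient may be infinite, and $(iii)$ boundary terms at the cut-off tie the admissible order to $q$ [3,6].

More is known at $q=1$. Decoster [8] obtained higher-order inequalities, and a two-sided first-order inequality is studied in [9]. Optimized expansions converge for the quartic oscillator [10,11], and Padé approximants enclose individual levels of some one-dimensional oscillators [12]. The closest precedent is due to Bessis, Moussa and Villani (BMV) [13]. They derived monotonically converging bounds from a positivity conjecture, which Stahl [14] proved for matrices. Heinävaara [15] extended this positivity to general trace functions. Further representations and extensions are due to Dinh, Le and Vuong [16], Rey-Bellet [17], Pradhan and Skripka [18], and Păunescu, Rădulescu and Thom [19].

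This paper replaces (1) by
$$F_0^-\le F_1^-\le F_2^-\le\dots\le F\le\dots\le F_2^+\le F_1^+\le F_0^+,\qquad F_n^\pm\to F,\tag{2}$$
where $F_n^\pm$ uses perturbation theory only up to order $n$. The idea of bounding by moments comes from [13], and the positive measure comes from [16]. The new step is to express the moments of that measure through Rayleigh–Schrödinger coefficients, and to solve the moment problem *at each energy, before the thermal average is taken*. This removes all three obstacles.

Section 2 identifies the moments. Section 3 converts them into bounds on traces. Section 4 proves (2), determines the rates of convergence, and compares the result with (1) and with the BMV bounds. Section 5 treats examples analytically, and Section 6 concludes.

## 2 Theoretical preliminaries

### 2.1 Tsallis entropy and the generalized free energy

Fix $q>0$ and $T>0$. The entropy and the GFE are
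$$S_q(\rho)=\frac{1-\mathrm{Tr}\rho^q}{q-1},\qquad F=\min_\rho\{\mathrm{Tr}\,\rho H-TS_q(\rho)\},\tag{3}$$
with the usual limits at $q=1$. Define
$$\Phi(x)=\begin{cases}T(1+x/a)^{-\gamma},& q<1,\quad \gamma=q/(1-q),\ a=\gamma T,\\ Te^{-x/T},& q=1,\\ T(1-x/x_c)_+^{p},& q>1,\quad p=q/(q-1),\ x_c=pT.\end{cases}\tag{4}$$
For $q<1$ and $x\le-a$, set $\Phi=\Phi''=+\infty$. In all cases $\Phi$ is convex, $\Phi(0)=T$ and $\Phi'(0)=-1$. It is convenient to use the continuations
$$\phi=\Phi,\quad \psi=-\Phi'\quad(x\ge0);\qquad \phi=T-x,\quad\psi=1-x/T\quad(x<0).\tag{5}$$
Note that $\phi\le\Phi$.

Let $\Im$ be the root of $\mathrm{Tr}\,\psi(H-\Im)=1$. Appendix A shows that $H-\Im\ge0$, that the equilibrium state is $\rho=\psi(H-\Im)$, and that
$$F=\max_\mu\{\mu+T-\mathrm{Tr}\,\phi(H-\mu)\},\tag{6}$$
with the maximum attained at $\mu=\Im$. Hence (6) also holds with $\Phi$ in place of $\phi$.

Appendix A also gives $\Im=\mathrm{Tr}\rho H-qTS_q$, which is the deformed GFE of Eq. (26) in [6]. The two functionals differ. For a finite system with all levels occupied, at fixed $T$,
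$$\frac{dF}{d\lambda}=\mathrm{Tr}\rho H_1,\qquad \frac{d\Im}{d\lambda}=\frac{\mathrm{Tr}\rho^{2-q}H_1}{\mathrm{Tr}\rho^{2-q}}.$$
Thus (1) is a property of $F$. Both functionals are bounded below.

### 2.2 Results from approximation theory

The following classical facts are used.

**(A1)** [20] The error of best uniform approximation of $h\in C^{n+1}[0,v]$ by polynomials of degree $n$ is at most $2(v/4)^{n+1}\|h^{(n+1)}\|_\infty/(n+1)!$. For a fixed smooth function it decays faster than any power of $n$. For $y_+^p$, on an interval with $0$ in its interior, it lies between two positive multiples of $n^{-p}$ (Jackson, Bernstein).

**(A2)** [21] Let the moments of a positive measure $\omega$ on $[0,\infty)$ satisfy $\sum_k m_k^{-1/(2k)}=\infty$. Then for bounded continuous $h$ there are polynomials $P_-\le h\le P_+$ on $[0,\infty)$ with $\int(P_+-P_-)\,d\omega$ arbitrarily small. This is Carleman's criterion combined with M. Riesz's approximation theorem, applied after the substitution $b=y^2$.

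**(A3)** [22] Given a probability measure of full support on $[0,1]$ and finitely many continuous functions, for every sufficiently large $N$ there is an $N$-point equal-weight rule that integrates these functions exactly.

### 2.3 Energy-resolved moments

In this subsection $H_0$ and $H_1$ are Hermitian matrices with $0\le H_1\le v$. Let $E_j(t)$ be the analytic eigenvalue branches of $H(t)=H_0+tH_1$ [23], and put $E_j=E_j(0)$. Writing $[t^k]$ for the coefficient of $t^k$, define
$$m_k(E)=\frac1{k+1}\,[t^k]\sum_{E_j<E}\big(E-E_j(-t)\big)^{k+1}.\tag{7}$$

**Theorem 1.** *For $E\notin\operatorname{spec}H_0$, the numbers $m_k(E)$ are the moments of a positive measure $\omega_E$ on $[0,v]$. If $g\in C^2$ satisfies $g(x)=\int_x^\infty(y-x)g''(y)\,dy$ with absolute convergence, then*
$$\mathrm{Tr}\,g(H_0+\lambda H_1)=\int dE\int g''(E+\lambda b)\,\omega_E(db).\tag{8}$$

The construction of $\omega_E$ in the first paragraph of the proof is that of [16], and (8) is a variant of the trace formulas in [15,16]. The addition is the moment formula (7).

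**Proof.** For $z\in\mathbb C\setminus[0,v]$, consider the eigenvalues $\tau$ of the invertible matrix $(z-H_1)^{-1}(E-H_0)$. A unit eigenvector $u$ gives $\tau=\alpha/(z-b)$, where $\alpha=\langle u|E-H_0|u\rangle$ is real and nonzero and $b=\langle u|H_1|u\rangle\in[0,v]$. The two cones $\{\pm\alpha/(z-b):\alpha\ge0,\ 0\le b\le v\}$ meet only at $0$. Hence the sum $G(z)$ of the eigenvalues with $\alpha>0$ is holomorphic off $[0,v]$. It is real for real $z$, has $\operatorname{Im}G\le0$ in the upper half-plane, and is $O(1/z)$ at infinity. By the Herglotz theorem, $G(z)=\int\omega_E(db)/(z-b)$ for a positive measure on $[0,v]$.

The eigenvalue equation is $\det(E-\tau z-H(-\tau))=0$. For large $z$ it factorizes into the equations
$$\tau=z^{-1}\big(E-E_j(-\tau)\big),$$
and $\alpha>0$ exactly when $E_j<E$. Lagrange inversion gives
$$\tau=\sum_{k\ge0}\frac{z^{-k-1}}{k+1}\,[t^k]\big(E-E_j(-t)\big)^{k+1}.$$
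Summing over $E_j<E$ shows that the moments of $\omega_E$ are (7).

Now let $s>0$ and integrate (7) against $e^{-sE}$. In the $j$-th term, moving the lower limit from $E_j$ to $E_j(-t)$ changes the integral only by $O(t^{k+2})$. Therefore
$$\int e^{-sE}m_k(E)\,dE=k!\,s^{-k-2}\,[t^k]\,\mathrm{Tr}\,e^{-sH(-t)}.\tag{9}$$
Multiplying by $(-s\lambda)^k/k!$ and summing over $k$ yields
$$\int dE\int e^{-s(E+\lambda b)}\omega_E(db)=s^{-2}\,\mathrm{Tr}\,e^{-sH(\lambda)}=\int e^{-sy}\,\mathrm{Tr}\,(y-H(\lambda))_+\,dy .$$
By uniqueness of the Laplace transform, the image of $dE\,\omega_E(db)$ under $y=E+\lambda b$ is $\mathrm{Tr}(y-H(\lambda))_+\,dy$. Integrating $g''$ against it gives (8). ∎

By (9), the functions $m_0,\dots,m_n$ carry the same information as the $n$-th order expansion of $\mathrm{Tr}\,e^{-sH}$ for all $s$. They do not depend on $q$, $T$ or $\lambda$.

## 3 Generalized variational perturbation approximation

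### 3.1 The Rayleigh–Schrödinger data

From here on, $\lambda\ge0$ and $H_0\ge0$ has discrete spectrum $E_0\le E_1\le\cdots$. The number $\mathcal N(E)$ of levels up to $E$ is assumed to be $O(E^d)$, with $d<\gamma$ if $q<1$. This makes the GFE finite. Let $P_R$ project onto the levels $E_j\le R$. The perturbation belongs to one of two classes.

**(B)** $0\le H_1\le v$. Put $\mathcal B=[0,v]$.

**(U)** $H_1\ge0$ on the span of the eigenvectors $|j\rangle$, and there are constants $w,C$ such that
$$\langle i|H_1|j\rangle=0\ \text{ if }|E_i-E_j|>w,\qquad \|H_1P_R(1+H_0)^{-1}\|\le CR^2\ \text{ for }R\ge1.$$
Here $H$ is the Friedrichs extension of $H_0+\lambda H_1$. Put $\mathcal B=[0,\infty)$.

Any lower bound on $H_1$ can be moved to zero by adding a constant. Class (U) contains every polynomial of degree at most six that is bounded below and perturbs any finite number of harmonic oscillators, because $H_1(1+H_0)^{-3}$ is then bounded.

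Let $\Gamma$ enclose exactly the levels below $E$. For matrices, expanding the resolvent in (7) and integrating by parts gives $m_0(E)=\mathrm{Tr}(E-H_0)_+$ and
$$m_k(E)=-\frac1k\,\mathrm{Tr}\oint_\Gamma\frac{d\zeta}{2\pi i}\Big[(\zeta-E)H_1(\zeta-H_0)^{-1}\Big]^k,\qquad k\ge1.\tag{10}$$
This formula defines $m_k$ in both classes, with or without degeneracies. In terms of $\Delta_j=(E-E_j)_+$ and the energy corrections $E_j^{(k)}$,
$$\begin{aligned}m_0&=\sum_j\Delta_j,\qquad m_1=\sum_j\Delta_jE_j^{(1)},\qquad m_2=\sum_j\Big[\Delta_j(E_j^{(1)})^2-\Delta_j^2E_j^{(2)}\Big],\\ m_3&=\sum_j\Big[\Delta_j(E_j^{(1)})^3-3\Delta_j^2E_j^{(1)}E_j^{(2)}+\Delta_j^3E_j^{(3)}\Big].\end{aligned}\tag{11}$$

### 3.2 Bounds of order $n$ on traces

Call $g\in C^2(\mathbb R)$ *admissible* if, as $x\to+\infty$, $g,g'\to0$ and $g''=O(x^{-d-2-\eta})$ for some $\eta>0$. For a polynomial $P=\sum c_kb^k$, put $\langle P\rangle_E=\sum c_km_k(E)$. With $h_E(b)=g''(E+\lambda b-\mu)$, define
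$$\begin{aligned}\mathcal L_n(g,\mu)&=\int dE\,\sup\{\langle P\rangle_E:\deg P\le n,\ P\le h_E\text{ on }\mathcal B\},\\ \mathcal U_n(g,\mu)&=\int dE\,\inf\{\langle P\rangle_E:\deg P\le n,\ P\ge h_E\text{ on }\mathcal B\}.\end{aligned}\tag{12}$$
The integrands are measurable, since it suffices to use rational coefficients.

**Theorem 2.** *In classes (B) and (U), for admissible $g$,*
$$\mathcal L_n(g,\mu)\uparrow\mathrm{Tr}\,g(H-\mu),\qquad\mathcal U_n(g,\mu)\downarrow\mathrm{Tr}\,g(H-\mu),\tag{13}$$
*locally uniformly in $\mu$. In class (B), if $e_n(E)$ is the error of best approximation of $h_E$ on $[0,v]$ by polynomials of degree $n$, then*
$$\mathcal U_n-\mathcal L_n\le2\int m_0(E)\,e_n(E)\,dE.\tag{14}$$

**Proof.** *Validity.* Apply Theorem 1 to the compressions of $H_0$ and $H_1$ to the range of $P_R$. This gives measures $\omega_E^R$ on $\mathcal B$ with moments $m_k^R(E)$.

These moments tend to $m_k(E)$ as $R\to\infty$. In class (B), the residues in (10) are finite sums of traces of products that each contain a finite-rank projection, and $P_RH_1P_R\to H_1$ strongly. In class (U), only closed chains of $k$ matrix elements through a level below $E$ contribute, so $m_k^R=m_k$ once $R\ge E+kw$. By Helly's theorem, the $m_k(E)$ are the moments of a positive measure $\omega_E$ on $\mathcal B$.

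Consequently the integrands in (12), and also $\int h_E\,d\omega_E^R$, are bounded in modulus by the integrable function $m_0(E)\sup_{x\ge E-\mu}|g''(x)|$.

If $P\le h_E$, then $\liminf_R\int h_E\,d\omega_E^R\ge\langle P\rangle_E$. Fatou's lemma and (8) give
$$\mathcal L_n\le\liminf_R\mathrm{Tr}\,g(H^R-\mu),$$
where $H^R$ is the compression of $H$. By the Rayleigh–Ritz principle, the $j$-th eigenvalue of $H^R$ decreases to that of $H$ and stays above $E_j$. Dominated convergence shows that the right side equals $\mathrm{Tr}\,g(H-\mu)$. The argument for $\mathcal U_n$ is the same, and monotonicity in $n$ is evident.

*Convergence.* In class (B), shifting the best approximant by $\pm e_n(E)$ gives (14), and $e_n(E)\to0$.

In class (U), take $R=1+E+kw$ in (10). On the fixed contour $\Gamma$, the compressed matrix in brackets has norm at most $C_ER^2$, and its dimension is $O(R^d)$. Hence
$$m_k(E)\le(C_E'k^2)^k,\qquad k\ge1,$$
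and (A2) applies.

In both classes the two integrands in (12) therefore have the same limit for almost every $E$, and dominated convergence gives (13). Changing $\mu$ to $\mu'$ changes either bound by at most
$$\int m_0(E)\sup_{x\ge E}|g''(x-\mu)-g''(x-\mu')|\,dE,$$
which is independent of $n$. The bounds are thus equicontinuous in $\mu$, and the convergence is locally uniform. ∎

## 4 The generalized Bogoliubov inequalities

### 4.1 The hierarchy

Let $\Im^{(0)}$ be the value of $\Im$ for $H_0$. Since $\Im$ is monotone in $H$ and lies below the spectrum, it belongs to the known interval
$$J=[\Im^{(0)},\Im^{(0)}+\lambda v]\ \text{ in (B)},\qquad J=[\Im^{(0)},E_0+\lambda\bar v]\ \text{ in (U)},$$
where $\bar v$ is the mean of $H_1$ over the ground level of $H_0$. For $\mu\in J$, only the values of $g$ on $X=[E_0-\max J,\infty)$ enter (12) and (13).

An admissible $g$ is a *lower trial function* if $g\le\Phi$ on $X$, and an *upper trial function* if $g\ge\phi$ on $X$. Define
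$$\begin{aligned}F_n^+&=\inf_{g\text{ lower}}\ \max_{\mu\in J}\{\mu+T-\mathcal L_n(g,\mu)\},\\ F_n^-&=\sup_{g\text{ upper}}\ \max_{\mu\in J}\{\mu+T-\mathcal U_n(g,\mu)\}.\end{aligned}\tag{15}$$
Any single trial function already gives a valid bound. For the functional of [6], define
$$\begin{aligned}\Im_n^+&=\inf\{\mu:\mathcal L_n(g,\mu)>1\text{ for some admissible }g\le\psi\},\\ \Im_n^-&=\sup\{\mu:\mathcal U_n(g,\mu)<1\text{ for some admissible }g\ge\psi\}.\end{aligned}$$

**Theorem 3.** *In classes (B) and (U), for all $q>0$, $T>0$ and $\lambda\ge0$,*
$$F_n^-\uparrow F,\qquad F_n^+\downarrow F,\qquad\Im_n^-\uparrow\Im,\qquad\Im_n^+\downarrow\Im .$$

**Proof.** For lower $g$, take $\mu=\Im$. Since $H-\Im\ge0$,
$$\mathcal L_n(g,\Im)\le\mathrm{Tr}\,\Phi(H-\Im)=\mathrm{Tr}\,\phi(H-\Im),$$
so $F_n^+\ge F$ by (6). For upper $g$, $\mathcal U_n(g,\mu)\ge\mathrm{Tr}\,\phi(H-\mu)$ on $J$, so $F_n^-\le F$. Monotonicity in $n$ follows from Theorem 2.

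Let $\phi_\varepsilon(x)$ be the average of $\phi(x+s)$ against a smooth probability density supported in $0\le s\le\varepsilon$. It is admissible, and
$$\phi(x+\varepsilon)\le\phi_\varepsilon(x)\le\phi(x)\le\phi_\varepsilon(x-\varepsilon)\le\phi(x-\varepsilon).$$
Use $\phi_\varepsilon$ as lower and $\phi_\varepsilon(\cdot-\varepsilon)$ as upper trial function. Theorem 2 and (6) give
$$\lim_nF_n^+\le F+\varepsilon,\qquad\lim_nF_n^-\ge\Im+T-\mathrm{Tr}\,\phi(H-\Im-\varepsilon).$$
Both right sides tend to $F$ as $\varepsilon\to0$.

The function $\mathrm{Tr}\,\psi(H-\mu)$ is continuous, less than $1$ for $\mu<\Im$, and greater than $1$ for $\mu>\Im$. Hence $\Im_n^-\le\Im\le\Im_n^+$. Smoothing $\psi$ in the same way shows that each $\mu\ne\Im$ satisfies the corresponding strict inequality for large $n$. ∎

Theorem 3 holds for every splitting of $H$ in these classes. Trial parameters in $H_0$ may therefore be optimized at any order without losing the bounds.

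### 4.2 Rates of convergence and the cut-off

**Theorem 4.** *Consider class (B), with $\lambda v>0$ and $n\ge1$.*

*(a) If $q=1$, then*
$$F_n^+-F_n^-\le\frac{8Te^{\lambda v/T}}{(n+1)!}\Big(\frac{\lambda v}{4T}\Big)^{n+1}.$$

*(b) If $q<1$, then $F_n^+-F_n^-=O(\vartheta^n)$ for every $\vartheta>\max\{e^{3/2}/8,\ e^{-a/(2\lambda v)}\}$. This maximum is less than $1$.*

*(c) If $q>1$ and $L=\Im^{(0)}+x_c+\lambda v-E_0$, then*
$$F_n^+-F_n^-\le C_q\,T(L/x_c)^p\,\mathcal N(E_0+2L)\;n^{-p},$$
*where $C_q$ depends only on $q$.*

*(d) For fixed $n$, $F_n^+-F_n^-=O(\lambda^{n+1})$ as $\lambda\to0$. For $q>1$ this assumes that no level of $H_0-\Im^{(0)}$ lies at the cut-off $x_c$.*

No level spacing enters (a)–(c), although small denominators occur in the $E_j^{(k)}$.

**Proof.** Let $g_-$ be a lower and $g_+$ an upper trial function, and let $\delta$ bound $\mathcal U_n-\mathcal L_n$ for both on $J$. By (6), (13) and (15),
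$$F_n^+-F_n^-\le2\delta+\max_{\mu\in J}\mathrm{Tr}\,(\phi-g_-)(H-\mu)+\mathrm{Tr}\,(g_+-\phi)(H-\Im).\tag{16}$$

Suppose that $g$ is a positive superposition of exponentials $e^{-sx}$ with $0<s\le S$. Then $g''$ decreases, $|g^{(n+3)}|\le S^{n+1}g''$, and $g''(x-\lambda v)\le e^{S\lambda v}g''(x)$. By (14) and (A1), for $\mu\in J$,
$$\mathcal U_n-\mathcal L_n\le\frac{4e^{S\lambda v}}{(n+1)!}\Big(\frac{S\lambda v}4\Big)^{n+1}\mathrm{Tr}\,g(H_0-\Im^{(0)}).\tag{17}$$

(a) Take $g_\pm=\Phi$ and $S=1/T$. The trace in (17) equals $T$, and the last two terms of (16) are nonpositive.

(b) Write $\Phi(x)=\int_0^\infty e^{-sx}\kappa(ds)$ with $\kappa(ds)=Ta^\gamma s^{\gamma-1}e^{-as}ds/\Gamma(\gamma)$. Put
$$g_-(x)=\int_0^Se^{-sx}\kappa(ds),\qquad g_+(x)=g_-(x)+\epsilon e^{-Sx},\qquad\epsilon=\frac1S\int_S^\infty s\,\kappa(ds).\tag{18}$$
Then $g_-\le\Phi$ everywhere, and $g_+\ge\Phi$ for $x\ge0$. Also $g_+$ is convex with $g_+(0)\ge T$ and $g_+'(0)=-1$, so $g_+\ge\phi$ everywhere.

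For $x\ge0$, both functions are within $\epsilon e^{-Sx}$ of $\phi$. For $x<0$, the tangent to $g_-$ at $0$ gives $\phi-g_-\le\epsilon(1+S|x|)$, and only boundedly many levels of $H-\mu$ are negative. The last two terms of (16) are therefore at most $O(S\epsilon)=O(S^\gamma e^{-aS})$.

Choose $S=(n+1)/(2\lambda v)$. Then (17) gives $\delta=O((e^{3/2}/8)^n)$, which proves (b).

(c) Here $X=[x_c-L,\infty)$ and $L\ge\lambda v$. Put $K=T(L/x_c)^p$ and $I=[x_c-L,x_c+2L]$. By (A1) and scaling, there are polynomials of degree at most $n/2$ with
$$Q_-\le\Phi\le Q_+\le Q_-+C_qKn^{-p}\quad\text{on }I.$$
Let $\chi$ be a fixed smooth function of $(x-x_c)/L$ with values in $[0,1]$, equal to $1$ for $x\le x_c$ and to $0$ for $x\ge x_c+L$. Since $\chi\Phi=\Phi$, the functions $g_\pm=\chi Q_\pm$ are trial functions. The last two terms of (16) are at most $C_qK\mathcal N(E_0+2L)n^{-p}$.

Markov's inequality gives $|Q_\pm^{(i)}|\le C_qKL^{-i}n^{2i}$ on $I$ for $i\le2$. By (A1), $\chi$, $L\chi'$ and $L^2\chi''$ can be approximated on $I$ to within $C_qn^{-p-4}$ by polynomials of degree at most $n/2$. Hence $g_\pm''$ is within $C_qKL^{-2}n^{-p}$ of a polynomial of degree at most $n$ on $I$.

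Only energies with $E\ge E_0$ and $E-\mu<x_c+L$ contribute to (14). For these, $E\le E_0+2L$ and the argument $E+\lambda b-\mu$ stays in $I$. The integral of $m_0$ over this range is at most $2L^2\mathcal N(E_0+2L)$. Thus $\delta$ obeys the stated bound as well.

(d) For $q\le1$ and small $\lambda$, take a fixed smooth function $g_+=g_-$ equal to $\Phi$ on $X$. For $q>1$, take fixed smooth $g_-\le\Phi\le g_+$ that differ from $\Phi$ only near $x_c$, in a neighborhood that the spectrum of $H-\mu$ avoids for small $\lambda$. The last two terms of (16) are then nonpositive, and $\delta=O(\lambda^{n+1})$ by (14) and (A1). ∎

The loss of geometric convergence for $q>1$ is caused by the cut-off. No other use of the same data can avoid it.

**Theorem 5.** *Let $q>1$. There is $c_q>0$ with the following property. For every $n\ge1$, there are two finite systems of class (B) with the same $H_0$ and $T$, with $\lambda=v=1$, and with identical $m_0,\dots,m_n$, whose GFEs differ by at least $c_qn^{-p}$. For these systems, the prefactor of $n^{-p}$ in Theorem 4(c) is bounded in terms of $q$ alone.*

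**Proof.** By (A1) and the Hahn–Banach theorem, there are probability measures $\sigma,\sigma'$ on $[0,1]$ with equal moments up to order $n$ and
$$\int(\tfrac12-b)_+^p\,d(\sigma-\sigma')\ge cn^{-p},$$
where $c>0$ depends only on $q$. Average each with Lebesgue measure, which halves $c$. By (A3), replace both by $N$-point equal-weight measures, preserving these moments and the integrals of $(\frac12-b)_+^p$ and $(\frac12-b)_+^{p-1}$.

Let $H_0=0$, and let $H_1,H_1'$ have these points as eigenvalues. Their data agree up to order $n$, because $m_k(E)=E_+\mathrm{Tr}H_1^k$.

Define $\theta$ by $\theta^{p-1}=\int(\frac12-b)_+^{p-1}d\sigma$. The Lebesgue component keeps $\theta$ between two positive constants depending only on $q$. Choose $T$ so that $x_c=\theta N^{q-1}$. With $y=\mu+x_c$, Eq. (6) in its $\Phi$ form becomes
$$F=T-x_c+\max_y\Big\{y-\frac{\theta^{1-p}}p\int(y-b)_+^p\,d\sigma\Big\}.$$
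The concave function in braces is stationary at $y=\frac12$. Inserting the same $y$ for $\sigma'$ gives $F'-F\ge c_qn^{-p}$.

Finally, $\Im^{(0)}+x_c=\theta$, so $L=\theta+1$ and $T(L/x_c)^pN=(\theta+1)^p\theta^{1-p}/p$. ∎

### 4.3 Explicit form and comparison with earlier bounds

Let $q\le1$. Let $b_i(E)$ and $w_i(E)$ be the nodes and weights of the $r$-point Gauss rule determined by $m_0(E),\dots,m_{2r-1}(E)$. If $\omega_E$ has fewer than $r$ support points, the rule is $\omega_E$ itself.

A completely monotone function $h$ lies above its Hermite interpolant with double nodes $b_i$. The supremum in (12) is therefore $\sum_iw_ih(b_i)$. Take $g=\Phi$ for $q=1$. For $q<1$, take $g_-$ from (18) and let $S\to\infty$; the limit is monotone, so it commutes with the maximum over the compact interval $J$. This gives
$$F\le F_{2r-1}^+\le\max_{\mu\in J}\Big\{\mu+T-\int dE\sum_{i=1}^rw_i(E)\,\Phi''\big(E+\lambda b_i(E)-\mu\big)\Big\}.\tag{19}$$
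In the same way, the Radau rule with an extra node at $b=0$ evaluates $\mathcal U_{2r}$ for $g_+$ and gives explicit lower bounds.

*Comparison with (1).* For $r=1$, $w_1=m_0$ and $b_1=m_1/m_0$. Bound the convex function $\Phi''$ below by its tangent at $E-\Im^{(0)}$. By (11), the integral in (19) is then at least
$$\mathrm{Tr}\,\Phi(H_0-\Im^{(0)})+\mu-\Im^{(0)}-\lambda\,\mathrm{Tr}\rho_0H_1.$$
Hence $F_1^+\le F^{(0)}+\lambda\mathrm{Tr}\rho_0H_1$ for $q\le1$.

*Comparison with BMV.* At $q=1$, Eq. (9) shows that the Taylor coefficients of the partition function are, up to known factors, the averaged moments
$$M_k=T^{-2}\int e^{-E/T}m_k(E)\,dE.$$
The BMV bounds evaluate on these moments a single polynomial $P$ lying below or above $e^{-\lambda b/T}$. This amounts to taking $g=\Phi$ and using the polynomial $T^{-1}e^{-(E-\mu)/T}P(b)$ at every energy in (12). Therefore $[F_n^-,F_n^+]$ is contained in the BMV interval of the same order. The next section shows that the inclusion can be strict.

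## 5 Analytical studies

### 5.1 A two-level system

Take $q=1$, $H_0=\mathrm{diag}(0,1)$ and $H_1=\sigma_x$, suppressing the constant that makes $H_1$ nonnegative. By (11), $m_1=m_3=0$ and $m_2/m_0=\min(E,1)$. The third-order bound (19) is
$$F\le-T\ln\Big[T^{-2}\int_0^\infty m_0(E)\,e^{-E/T}\cosh\frac{\lambda\min(\sqrt E,1)}T\,dE\Big].$$
For $0<\lambda\le2$, it tends to $\min_E(E-\lambda\sqrt E)=-\lambda^2/4$ as $T\to0$.

The third-order BMV bound is
$$F\le F^{(0)}-T\ln\cosh(\lambda s/T),\qquad s^2=2T\tanh(1/2T).$$
It tends to $0$, the first-order value. The exact limit is $\frac12-(\frac14+\lambda^2)^{1/2}$. Resolving the energy thus retains a quantum correction that the BMV bound loses at low temperature.

### 5.2 Anharmonic oscillators

Let $H_0=\frac12(-\partial_x^2+x^2)$, with $H_1=x^4$ or $x^6$. These are in class (U) with $d=1$, so Theorem 3 applies for every $q>\frac12$ and every coupling, although the perturbation series diverges [24].

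For $H_1=x^4$ and $\frac12<q\le\frac23$, the occupations decay as $j^{-1/(1-q)}$ while $E_j^{(1)}$ grows as $j^2$. Hence $\mathrm{Tr}\rho_0H_1=\infty$ and (1) says nothing. The bounds $F_n^\pm$ are nevertheless finite and converge.

For $H_1=x^6$ and $q=1$, Jensen's inequality gives $m_k/m_0\ge(m_1/m_0)^k\ge(cE^3)^k$ for large $E$. The averaged moments $M_k$ therefore grow at least like $c_1^k(3k)!$ and violate Carleman's condition. The energy-resolved moments satisfy it.

### 5.3 The box as trial system

Let $H=-\frac12\nabla^2+V$ on $\mathbb R^D$, where $V\ge0$ is continuous and $V\ge c|x|^\alpha$ for large $|x|$, with $\alpha>0$. If $q<1$, assume $d=D(\frac12+\frac1\alpha)<\gamma$. This includes the quantum version of the example in [3,6] and confining polynomials of any degree.

For a positive integer $\ell$, define two operators.

- $H_\ell^+$ is the restriction of $H$ to the box $[-\ell,\ell]^D$, with Dirichlet conditions.
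- $H_\ell^-$ has Neumann conditions on this box and on each unit lattice cube outside it. On each outer cube, $V$ is replaced by its minimum.

In both cases take $H_1$ to be $V$ inside the box and zero outside. Then $H_1$ is bounded, $H_0$ is soluble, and $\mathcal N(E)=O(E^d)$.

**Corollary 6.** *As $n\to\infty$,*
$$\sup_\ell F_n^-(H_\ell^-)\uparrow F(H),\qquad\inf_\ell F_n^+(H_\ell^+)\downarrow F(H).$$

**Proof.** The forms of $H_\ell^-$ increase to that of $H$, and $H_1^-$, the operator with $\ell=1$, has compact resolvent. By monotone convergence of forms [25], the eigenvalues increase to those of $H$. The eigenvalues of $H_\ell^+$ decrease to those of $H$, since $C_c^\infty$ is a form core.

The traces in (6) therefore converge monotonically. By Dini's theorem they converge uniformly on a compact interval containing all the values $\Im(H_\ell^\pm)$. Thus $F(H_\ell^-)\uparrow F(H)$ and $F(H_\ell^+)\downarrow F(H)$. Applying Theorem 3 at each fixed $\ell$ completes the proof. ∎

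## 6 Summary and conclusions

The first-order, one-sided Bogoliubov inequality of generalized statistics has been extended to a convergent two-sided hierarchy with normal averages. It encloses both the GFE and the deformed functional of [6]. It allows non-commuting Hamiltonians, arbitrary coupling, a cut-off at any order, and divergent perturbation series. For bounded perturbations the convergence is at least geometric when $q\le1$, and has the exact worst-case order $n^{-q/(q-1)}$ when $q>1$.

Three limitations remain: $(i)$ no rate is proved in class (U) or in Corollary 6, $(ii)$ the estimates depend on $\|H_1\|$ and are not uniform in a thermodynamic limit, and $(iii)$ the optimal trial functions in (15) are not identified, although those constructed in the proof of Theorem 4 attain the stated rates.

## References

[1] C. Tsallis, J. Stat. Phys. 52 (1988) 479.

[2] A. Plastino, C. Tsallis, J. Phys. A 26 (1993) L893.

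[3] E. K. Lenzi, L. C. Malacarne, R. S. Mendes, Phys. Rev. Lett. 80 (1998) 218.

[4] R. S. Mendes *et al.*, Eur. Phys. J. B 10 (1999) 353.

[5] W.-F. Lu, arXiv:cond-mat/0107553.

[6] R. C. Venkatesan, A. Plastino, arXiv:0909.2972.

[7] F. Hansen, J. Liang, G. Shi, Entropy 19 (2017) 271.

[8] A. Decoster, J. Phys. A 37 (2004) 9051.

[9] B. M. Reible, A. Much, R. Verch, C. Schütte, L. Delle Site, arXiv:2608.07246.

[10] A. Duncan, H. F. Jones, Phys. Rev. D 47 (1993) 2560; C. Arvanitis, H. F. Jones, C. S. Parker, arXiv:hep-ph/9502386.

[11] R. Guida, K. Konishi, H. Suzuki, arXiv:hep-th/9407027.

[12] J. J. Loeffel, A. Martin, B. Simon, A. S. Wightman, Phys. Lett. B 30 (1969) 656.

[13] D. Bessis, P. Moussa, M. Villani, J. Math. Phys. 16 (1975) 2318.

[14] H. R. Stahl, Acta Math. 211 (2013) 255.

[15] O. Heinävaara, Invent. Math. (2025), arXiv:2310.03227.

[16] T. H. Dinh, C. T. Le, T. D. Vuong, arXiv:2610.31851.

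[17] L. Rey-Bellet, arXiv:2611.03208.

[18] C. Pradhan, A. Skripka, arXiv:2512.05587 and arXiv:2611.05879.

[19] L. Păunescu, F. Rădulescu, A. Thom, arXiv:2611.23122.

[20] A. F. Timan, *Theory of Approximation of Functions of a Real Variable*, Pergamon, 1963.

[21] G. Freud, *Orthogonal Polynomials*, Pergamon, 1971, Ch. II.

[22] P. D. Seymour, T. Zaslavsky, Adv. Math. 52 (1984) 213.

[23] T. Kato, *Perturbation Theory for Linear Operators*, Springer, 1976.

[24] C. M. Bender, T. T. Wu, Phys. Rev. 184 (1969) 1231.

[25] B. Simon, J. Funct. Anal. 28 (1978) 377.

## Appendix A: Derivation of the dual form of the generalized free energy

The growth assumption on $\mathcal N$ makes $\mathrm{Tr}\,\phi(H-\mu)$ and $\mathrm{Tr}\,\psi(H-\mu)$ finite and continuous in $\mu$. The second trace tends to $0$ as $\mu\to-\infty$, increases strictly wherever it is positive, and is at least $1$ at $\mu=\min\operatorname{spec}H$. Thus $\Im$ exists, is unique, and satisfies $H-\Im\ge0$.

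Put $s(r)=(r-r^q)/(q-1)$, so that $S_q=\mathrm{Tr}\,s(\rho)$. The function $r\mapsto r(x-T)-Ts(r)$ is convex, with derivative $x-qT(1-r^{q-1})/(q-1)$. Its minimum over $[0,1]$ is attained at $r=\psi(x)$ for $x\ge0$ and at $r=1$ for $x<0$. In both cases
$$\min_{0\le r\le1}\{r(x-T)-Ts(r)\}=-\phi(x).\tag{A.1}$$

Let $\rho=\sum_ir_i|u_i\rangle\langle u_i|$ have finite energy, and put $h_i=\langle u_i|H|u_i\rangle$. By (A.1) and Jensen's inequality for the nonnegative convex function $\phi$,
$$\mathrm{Tr}\rho H-TS_q(\rho)\ge\mu+T-\sum_i\phi(h_i-\mu)\ge\mu+T-\mathrm{Tr}\,\phi(H-\mu).$$
Equality holds for $\mu=\Im$ and $\rho=\psi(H-\Im)$, which has finite energy by the growth assumption. This proves (6).

Finally, $\phi=T\psi^q$ on $[0,\infty)$. Therefore
$$F=\Im+T(1-\mathrm{Tr}\rho^q)=\Im+(q-1)TS_q,$$
that is, $\Im=\mathrm{Tr}\rho H-qTS_q$. With $\tilde\beta=1/(qT)$, this is Eq. (A.5) of [6].
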